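# The number of finite braces and skew braces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there are $p^{\frac29m^3+O(m^2)}$ skew braces and $p^{\frac4{27}m^3+O(m^2)}$ braces of order $p^m$, and we obtain corresponding estimates for every order. This answers Vendramin's problem of estimating these numbers. We also determine, to the same precision, the largest number of Hopf–Galois structures on a Galois extension of given degree.

## 1. Introduction

A *skew brace* is a set $B$ with two group operations $+$ and $\circ$ such that
$$x\circ(y+z)=x\circ y-x+x\circ z.$$
It is a *brace* if $+$ is commutative. These structures were introduced by Rump [Ru] and by Guarnieri and Vendramin [GV] to study the Yang–Baxter equation.

Let $s(n)$, $b(n)$ and $f(n)$ be the numbers of isomorphism classes of skew braces, braces and groups of order $n$. Vendramin's problem list [Ve] asks: "Estimate the number of (skew) left braces of size $n$ for $n\to\infty$."

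### Previous results

For groups, Higman [Hi] and Sims [Si] proved that $\log_p f(p^m)\sim\frac2{27}m^3$, and Pyber [Py] treated arbitrary orders. Li and Qiao [LQ] and Su and Xia [SX] recently determined the next term. In particular, they proved Sims's conjecture that the error is $O(m^2)$.

For skew braces, exact counts are known for orders of special shapes. These include $p^3$ [Ba, NZ], squarefree orders [AB], $p^2q$ [AcB] and $12p$ [CGRV]. The asymptotic results known to us concern subclasses coming from associative rings:

- Finite two-sided braces are the same as finite nilpotent rings. There are $p^{\frac4{27}m^3+O(m^{5/2})}$ of order $p^m$, by Kruse and Price [KP] and Blackburn and McLean [BM]. A sharper estimate is announced in [LQ]. This gives a lower bound for $b(p^m)$ and $s(p^m)$.
- Childs [Ch] obtained the exponent $\frac2{27}m^3$ for those Hopf–Galois structures on elementary abelian extensions that come from commutative nilpotent algebras.

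For general braces, counting generating tuples in a Sylow subgroup of the holomorph gives only $b(p^m)\le p^{m^3/2+O(m^2)}$. To our knowledge, the leading constant was not known for either $b$ or $s$.

### New results

For $n=\prod_p p^{m_p}>1$ put
$$\mu=\max_p m_p,\qquad T(n)=\sum_p m_p^3\log p .$$
All implied constants in this paper are absolute. In particular, they do not depend on $p$.

**Theorem A.** *For every $n>1$,*
$$\log s(n)=\tfrac29\,T(n)+O(\mu\log n),\qquad \log b(n)=\tfrac4{27}\,T(n)+O(\mu\log n).$$
*In particular,*
$$s(p^m)=p^{\frac29m^3+O(m^2)},\qquad b(p^m)=p^{\frac4{27}m^3+O(m^2)}.$$

Equivalently, $s(n)=f(n)^3n^{O(\mu)}$ and $b(n)=f(n)^2n^{O(\mu)}$. The theorem gives asymptotic formulas for $\log s(n)$ and $\log b(n)$ whenever $\mu^2/\log n\to\infty$. When $\mu$ is bounded, it says that $s(n)$ is polynomially bounded.

For a finite group $G=(G,\circ)$, let $e(G)$ be the number of operations $+$ on the set $G$ that make $(G,+,\circ)$ a skew brace. Let $e_{\rm ab}(G)$ count the commutative ones. By [ST], $e(G)$ is the number of Hopf–Galois structures on a Galois extension with group $G$, and $e_{\rm ab}(G)$ is the number of those of abelian type.

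**Theorem B.** *For every $n>1$,*
$$\max_{|G|=n}\log e(G)=\tfrac4{27}T(n)+O(\mu\log n),\qquad \max_{|G|=n}\log e_{\rm ab}(G)=\tfrac2{27}T(n)+O(\mu\log n).$$

**Corollary C.**

1. *Let $k=\log_2x\ge1$. There are $2^{\frac29k^3+O(k^2)}$ skew braces and $2^{\frac4{27}k^3+O(k^2)}$ braces of order at most $x$. In each case, all but a proportion $2^{-k^2}$ of them have an order whose odd part is below an absolute constant.*
2. *The affine group $\mathrm{AGL}_m(p)$ has $p^{\frac4{27}m^3+O(m^2)}$ regular subgroups.*

### Method

Crespo, Gil-Muñoz, Rio and Vela [CGRV] use coprimality to separate a cyclic Sylow subgroup from a skew brace. They then rebuild the skew brace from a *pair of actions* on that subgroup, and count the pairs.

Our separation of the primes is in the spirit of their first step, and our count resembles their second. At one prime, we fix the multiplicative group and rebuild the skew brace one generator at a time, recording a pair of actions at each step. The multiplicative group and each of the two actions contribute $\frac2{27}m^3$ to the exponent. For braces the two actions coincide. This explains the constants $\frac29$ and $\frac4{27}$. A coprime fixed-point argument and Pyber's theorem then separate the primes.

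We also use Sims's device of a subgroup with few generators and the full derived subgroup. The centraliser of such a subgroup is used in [LQ] as well. The step that keeps our count short is Proposition 4.2: after passing to a subgroup of bounded index, the number of generators needed is a very small fraction of $m$.

The classification of finite simple groups enters only through two results quoted in Section 7. It is not needed for prime-power orders.

**Notation.** We write $[x,y]=xyx^{-1}y^{-1}$ and $c_x(y)=xyx^{-1}$. The derived and Frattini subgroups of $H$ are $H'$ and $\Phi(H)$. All $p$-groups are finite. We use freely that a group of order $p^k$ can be generated by $k$ elements. Throughout, $\varepsilon=1/2000$.

## 2. Doubles

Let $L$ be a finite group. An *$L$-double* is a finite group $\Gamma$ with homomorphisms $\gamma,\delta:L\to\Gamma$ such that

- $\gamma(L)$ and $\delta(L)$ generate $\Gamma$, and
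- there is a homomorphism $\pi:\Gamma\to L$, necessarily unique, with $\pi\gamma=\pi\delta=\mathrm{id}$.

An isomorphism of $L$-doubles is a group isomorphism compatible with $\gamma$ and $\delta$. Put
$$M=\ker\pi,\qquad W=M\cap\Gamma',\qquad \nu(x)=\delta(x)\gamma(x)^{-1}\in M .$$
We call $M$ the *kernel* of the double.

**Lemma 2.1.** *We have $\Gamma'=W\rtimes\gamma(L')=W\rtimes\delta(L')$. The map $x\mapsto\nu(x)W$ is a surjective homomorphism $L\to M/W$.*

*Proof.* The map $\pi$ sends $\Gamma'$ onto $L'$ with kernel $W$, and both $\gamma$ and $\delta$ split it. This gives the first claim.

Since $M/W$ embeds in the abelian group $\Gamma/\Gamma'$, the map $x\mapsto\nu(x)W$ is a homomorphism. The identity $\nu(xy)=\nu(x)\,c_{\gamma(x)}(\nu(y))$ shows that $\gamma(L)$ normalises $\langle\nu(L)\rangle$. Hence $\Gamma=\langle\nu(L)\rangle\gamma(L)$, and so $M=\langle\nu(L)\rangle$. This gives surjectivity. ∎

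Let $B$ be a finite skew brace with multiplicative group $G$. Then $G$ acts on $(B,+)$ by the automorphisms $\lambda_x(y)=-x+x\circ y$; see [GV]. The standard semidirect product
$$\Lambda(B)=(B,+)\rtimes_\lambda G$$
is a $G$-double, with $\gamma(x)=(0,x)$, $\delta(x)=(x,x)$ and $\nu(x)=(x,0)$. Here $\nu$ is injective and $\nu(x+y)=\nu(x)\nu(y)$. Therefore
$$\text{the isomorphism type of the $G$-double $\Lambda(B)$ determines the operation $+$ on $G$.}\tag{1}$$

The two actions mentioned in the introduction are conjugation on $M$ through $\gamma$ and through $\delta$. In the notation of [CGRV], their restrictions to the subgroup of order $p$ are $(\sigma^{-1}\tau,\tau)$ for the twofold semidirect product and $(\tau,\sigma\tau)$ for its companion.

For $L\le G$, write $\Gamma(L)=\langle\gamma(L),\delta(L)\rangle$. This is an $L$-double. Its kernel is a subgroup of $(B,+)$ containing $\nu(L)$, so
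$$|\Lambda(B):\Gamma(L)|\le|G:L|^2.\tag{2}$$

## 3. Elementary counts

**Lemma 3.1.** *Let $A$ be normal in a finite group $E=\langle A,z\rangle$. Then $E$, together with $A$ and $z$, is determined by $A$, the index $q=|E:A|$, the element $z^q\in A$ and the automorphism $c_z|_A$.*

*Consequently, for fixed $A$ and $j$, at most $p^{jk^2}$ isomorphism types of $p$-groups of order at most $p^k$ contain a copy of $A$, not necessarily normal, with index $p^j$.*

*Proof.* The data determine the multiplication of the normal forms $yz^i$, where $y\in A$ and $0\le i<q$.

In a $p$-group, a subgroup of index $p^j$ is joined to the whole group by $j$ normal inclusions of index $p$. Each step has at most $p^{(k-1)+(k-1)^2}\le p^{k^2}$ possibilities. ∎

The next bound is standard.

**Lemma 3.2.** *There are at most $(k+1)p^{rk^2}$ isomorphism types of $p$-groups of order at most $p^k$ with a marked generating $r$-tuple.*

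*Proof.* We count normal subgroups of index $p^i$, for $i\le k$, in the free group $F$ of rank $r$. We show by induction that each is normally generated by at most $(i+1)r$ elements. This is clear for $i=0$.

A normal subgroup $R_1$ of index $p^{i+1}$ lies in a normal subgroup $R$ of index $p^i$ with $R/R_1$ central in $F/R_1$. Take normal generators $z_1,\dots,z_l$ of $R$, with $l\le(i+1)r$. We may assume that $z_1\notin R_1$. After multiplying the others by powers of $z_1$, we may assume that they lie in $R_1$. Then $R_1$ is normally generated by $z_1^p,z_2,\dots,z_l$ and the commutators of $z_1$ with the $r$ free generators. This completes the induction.

Moreover, $R_1$ is the kernel of an $F$-invariant homomorphism $R\to C_p$. So $R$ gives at most $p^{(i+1)r}$ choices of $R_1$. Thus there are at most $p^{ri(i+1)/2}\le p^{rk^2}$ normal subgroups of index $p^i$. ∎

**Lemma 3.3.** *Consider tuples $(W,Z,\alpha_1,\dots,\alpha_r)$, where $W$ is a $p$-group of order at most $p^m$, $Z$ is a central subgroup of index $p^u$, and the $\alpha_i$ are automorphisms of $W$ fixing $Z$ pointwise. There are at most $p^{m+um(u+r)}$ isomorphism types of such tuples.*

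*Proof.* There are at most $2^m$ choices for the abelian group $Z$. Build $W$ from $Z$ by $u$ extensions of index $p$. At step $i$ the automorphism fixes $Z$, so it is determined by $i-1$ images. Together with the $p$th power, this gives at most $p^{mi}$ choices. The product over $i$ is at most $p^{mu^2}$. Finally, each $\alpha_j$ is determined by $u$ images. ∎

**Lemma 3.4.** *Let $m\ge20$ and $\kappa\in\{1,2\}$. Let $a,a',t,u,w$ be nonnegative integers with $a+w\le m$, $t\le\varepsilon m$ and $a'\ge a-t$. Then*
$$\min\{8tm^2,\ um(u+2t)\}+\kappa\binom a2w-\kappa\binom{a'}2u\ \le\ \frac{2\kappa}{27}m^3 .$$

*Proof.* Call the minimum $D$. Then $D\le m^3/250$.

If $a\le m/2$, then $\binom a2w\le a^2(m-a)/2\le m^3/16$. The claim follows because $\frac1{16}+\frac1{250}<\frac2{27}$.

If $a>m/2$, then $\binom{a'}2\ge m^2/10$. For $u\le m/20$ we have $D\le um(u+2t)\le um^2/10$. For $u>m/20$ we have $D\le m^3/250\le um^2/10$. In both cases $D\le\binom{a'}2u$. The left side is therefore at most $\kappa a^2(m-a)/2\le2\kappa m^3/27$. ∎

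## 4. Small seeds

For a bilinear map $\beta:V\times V\to E$ and a subspace $X\le V$, let $\beta(X,X)$ denote the span of the values of $\beta$ on $X\times X$.

The sampling step in the next proof resembles the individualisation technique of Sun [Su]. The second step is a crude version, valid over all fields, of a familiar fact about spaces of matrices of bounded rank; compare [Fl].

**Lemma 4.1.** *Let $\beta:V\times V\to E$ be a bilinear map of finite-dimensional $\mathbb F_p$-spaces with $\dim E\le k$. Let $r\ge5$ be an integer. There are subspaces $X,U\le V$ with*
$$\dim X\le 8k/r+4r,\qquad \operatorname{codim}U\le8r^2,\qquad \beta(U,U)\subseteq\beta(X,X).$$

*Proof.* **Choice of $X$.** Let $\omega$ be a bilinear form on $V$ of rank at least $2r$. Choose $x_1,\dots,x_{2r},y_1,\dots,y_{2r}\in V$ independently and uniformly. We bound the probability that every $\omega(x_i,y_j)$ is zero.

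The functionals $\omega(x_i,\cdot)$ are independent and uniform in a space of dimension at least $2r$. If their span has dimension at most $r$, then at least $r$ of them lie in the span of their predecessors, and each of these spans has dimension at most $r$. This has probability at most $2^{2r}p^{-r^2}$. If their span has larger dimension, all the $y_j$ lie in their common kernel with probability at most $p^{-2r^2}$. The total is at most $p^{2r+1-r^2}\le p^{-r^2/2}$.

Repeat the experiment $\lfloor2k/r^2\rfloor+1$ times, and let $X$ be the span of all the chosen vectors. Then $\dim X\le8k/r+4r$. There are at most $p^k$ forms $\varphi\beta$ with $\varphi\in E^*$. By the union bound, we can choose $X$ so that none of those of rank at least $2r$ vanishes on $X\times X$. Then every member of the linear space
$$\Omega=\{\varphi\beta:\ \varphi\in E^*,\ \varphi(\beta(X,X))=0\}$$
has rank less than $2r$.

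**Choice of $U$.** Put $U_0=V$. As long as possible, choose $\omega_i\in\Omega$ and $v_i,v_i'\in U_{i-1}$ with $\omega_i(v_i,v'_i)\ne0$. Let $U_i$ be the intersection of $U_{i-1}$ with the left and right kernels of $\omega_i$.

Suppose that $l$ steps have been made. Then $\omega_i(v_j,v'_h)=0$ whenever $\max(j,h)>i$. For $\omega=\sum_i\xi_i\omega_i$, put
$$\Delta_i=\det\big(\omega(v_j,v_h')\big)_{i\le j,h\le l},\qquad\Delta_{l+1}=1.$$
The minor $\Delta_i$ depends only on $\xi_i,\dots,\xi_l$. It is affine in $\xi_i$, with slope $\omega_i(v_i,v_i')\Delta_{i+1}$. So we can choose $\xi_l,\dots,\xi_1$ in turn to make every $\Delta_i$ nonzero. Then $\omega\in\Omega$ has rank at least $l$, and hence $l<2r$.

The process therefore stops at a subspace $U$ of codimension at most $4r\cdot2r$. Every form in $\Omega$ vanishes on $U\times U$, which is the required inclusion. ∎

Let $\gamma,\delta:G\to\Lambda$ be any two homomorphisms of $p$-groups. For $L\le G$, again write $\Gamma(L)=\langle\gamma(L),\delta(L)\rangle$. A *seed* for $L$ is a subspace $X\le L/\Phi(L)$ such that
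$$\Gamma(H)'=\Gamma(L)'$$
for every subgroup $H\le L$ whose image in $L/\Phi(L)$ contains $X$.

We use a lemma of Sims [BNV, Proposition 3.8]: *if $\Gamma$ is nilpotent and $A\le\Gamma$ satisfies $A'[\Gamma',\Gamma]=\Gamma'$, then $A'=\Gamma'$.*

**Proposition 4.2.** *There are absolute constants $J$ and $m_0\ge20$ with the following property. If $m\ge m_0$ and $|\Lambda|\le p^{2m}$, then some subgroup $L\le G$ of index at most $p^J$ has a seed of dimension at most $\varepsilon m$.*

*Proof.* Put
$$r=192/\varepsilon,\qquad \eta=\varepsilon/(96r^2),\qquad J=2/\eta,\qquad m_0=48r/\varepsilon.$$
Choose $L\le G$ to minimise
$$\log_p|\Gamma(L)'|+\eta m\log_p|G:L|.$$
Comparison with $G$ gives $|G:L|\le p^J$. Comparison with any $L_1\le L$ gives
$$\log_p|\Gamma(L)':\Gamma(L_1)'|\le\eta m\log_p|L:L_1|.\tag{3}$$

Put $\Gamma=\Gamma(L)$, $V=L/\Phi(L)$ and $E=\Gamma'/(\Gamma')^p[\Gamma',\Gamma]$. Then $\dim E\le2m$. The commutators $[\gamma x,\gamma y]$, $[\gamma x,\delta y]$ and $[\delta x,\delta y]$ define three bilinear maps $\beta_i:V\times V\to E$. For $Y\le V$ put $E(Y)=\sum_i\beta_i(Y,Y)$. If $H\le L$ has image $Y$ in $V$, then $\Gamma(H)'$ has image $E(Y)$ in $E$. In particular $E(V)=E$.

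Apply Lemma 4.1 to each $\beta_i$. Let $X_0$ be the sum of the three subspaces called $X$ there, and let $U$ be the intersection of the other three. Then
$$\dim X_0\le48m/r+12r\le\varepsilon m/2,\qquad\operatorname{codim}U\le24r^2,\qquad E(U)\subseteq E(X_0).$$

Apply (3) to the preimage of $U$ in $L$. It shows that $E(U)$, and hence $E(X_0)$, has codimension at most $24r^2\eta m=\varepsilon m/4$ in $E$. Adjoin to $X_0$ at most two vectors for each missing dimension. This gives a subspace $X$ with $E(X)=E$ and $\dim X\le\varepsilon m$.

If the image of $H$ contains $X$, then $\Gamma(H)'(\Gamma')^p[\Gamma',\Gamma]=\Gamma'$. The factor $(\Gamma')^p$ lies in $\Phi(\Gamma')$ and can be omitted. Sims's lemma now gives $\Gamma(H)'=\Gamma'$. ∎

## 5. The main count

We first count groups. The following bound is known [LQ]. We include a proof because it is a simpler model for Proposition 5.2 and makes our theorems independent of [LQ, SX].

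**Proposition 5.1.** $f(p^m)\le p^{\frac2{27}m^3+O(m^2)}$.

*Proof.* For $m<m_0$, use Lemma 3.2. For $m\ge m_0$, apply Proposition 4.2 with $\gamma=\delta=\mathrm{id}$. By Lemma 3.1, it is enough to count the $p$-groups $L$ of order at most $p^m$ that have a minimal generating sequence $x_1,\dots,x_a$ such that
$$H=\langle x_1,\dots,x_t\rangle\quad\text{satisfies}\quad H'=L',\qquad\text{for some } t\le\varepsilon m.$$
Put $W=L'$, $Z=C_W(H)$, $|W|=p^w$ and $|W:Z|=p^u$. Then $a+w\le m$. We may fix $a,t,w,u$.

Let *stage $i$* be the group $L_i=\langle W,x_1,\dots,x_i\rangle$, marked with the subgroup $W$, the elements $x_1,\dots,x_i$, and the automorphisms of $W$ induced by $x_1,\dots,x_t$. All the $L_i$ are normal in $L$, and $L_t=H$. By Lemma 3.3, stage $0$ has at most $p^{m+um(u+t)}$ isomorphism types.

To pass from stage $i-1$ to stage $i$, we choose an index and a power, in $p^{O(m)}$ ways, and the automorphism $c_{x_i}$ of $L_{i-1}$. This automorphism is determined by the elements $[x_i,x_j]\in W$ with $j<i$. Indeed, if $i\le t$ its restriction to $W$ is already marked, and if $i>t$ the elements $x_1,\dots,x_{i-1}$ generate $L_{i-1}$. Each commutator has at most $p^w$ values.

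If $i>t$, choose the commutators with $j\le t$ first. They determine the action of $x_i$ on $H$. For $t<j<i$, the action of $x_j$ on $H$ is known from stage $i-1$. So the action of $[x_i,x_j]$ on $H$ is known. This confines $[x_i,x_j]$ to one coset of $Z$, leaving at most $p^{w-u}$ values.

Alternatively, we can begin at stage $t$. It is determined by $(H;x_1,\dots,x_t)$, so it has at most $(m+1)p^{tm^2}$ types by Lemma 3.2. Using the better of the two starts, the number of groups $L$ has base-$p$ logarithm at most
$$\min\{tm^2,\ um(u+t)\}+\binom a2w-\binom{a-t}2u+O(m^2).$$
Lemma 3.4 finishes the proof. ∎

**Proposition 5.2.** *Let $m\ge m_0$, and fix a $p$-group $L$ of order at most $p^m$. Consider the $L$-doubles whose kernel is a $p$-group of order at most $p^m$ and for which $L$ has a seed of dimension at most $\varepsilon m$. They fall into at most $p^{\frac4{27}m^3+O(m^2)}$ isomorphism types. Those with abelian kernel fall into at most $p^{\frac2{27}m^3+O(m^2)}$ types.*

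*Proof.* Put $\kappa=1$ when counting doubles with abelian kernel, and $\kappa=2$ otherwise. Let $\Gamma$ be such a double, with a seed $X$ of dimension $t\le\varepsilon m$. We use the notation of Section 2, and write $|W|=p^w$.

**Step 1: generators.** Let $K$ be the kernel of the surjection $L\to M/W$ of Lemma 2.1. Let $\bar K$ be its image in $V=L/\Phi(L)$. Choose a basis of $V$ that begins with a basis of $X$ and also contains a basis of $\bar K$. Lift it to $x_1,\dots,x_d\in L$, lifting the vectors of $\bar K$ into $K$.

Call an index $i$ *passive* if $x_i\in K$, that is, if $\nu(x_i)\in W$. Otherwise call it *active*. Let $a$ be the number of active indices, and let $a'$ be the number of them exceeding $t$. Since $p^a=|V:\bar K|\le|L:K|=|M:W|$, we have
$$a+w\le m,\qquad a'\ge a-t .$$

Define normal subgroups of $L$ and $\Gamma$ by
$$L_i=\langle L',x_1,\dots,x_i\rangle,\qquad\Gamma_i=\langle\Gamma',\gamma(L_i),\delta(L_i)\rangle\qquad(0\le i\le d).$$
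Put $H=\langle x_1,\dots,x_t\rangle$. The seed property gives $\Gamma(H)'=\Gamma'$, and applying $\pi$ gives $H'=L'$. Hence
$$L_t=H,\qquad\Gamma_t=\Gamma(H),\qquad\Gamma_t'=\Gamma'.$$
Put $Z=C_W(\Gamma_t)$ and $|W:Z|=p^u$. Since $W\le\Gamma_t$, the subgroup $Z$ is central in $W$.

There are $p^{O(m^2)}$ possibilities for the sequence $(x_i)$, the set of active indices and the numbers $t,w,u$. Fix all of these.

By Lemma 2.1 and the relation $\delta(x)=\nu(x)\gamma(x)$, the group $\Gamma_i$ is generated by $W$ together with any one of the following three sets:
$$\begin{gathered}\gamma(L_i)\cup\delta(L_i),\\ \gamma(L_i)\cup\{\nu(x_j):j\le i\text{ active}\},\\ \delta(L_i)\cup\{\nu(x_j):j\le i\text{ active}\}.\end{gathered}\tag{4}$$
If $i\ge t$, then $W\le\Gamma_i'\le\Phi(\Gamma_i)$. In that case each set in (4) generates $\Gamma_i$ by itself.

**Step 2: the stages.** Let *stage $i$* be the group $\Gamma_i$, marked with

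- the maps $\gamma|_{L_i}$, $\delta|_{L_i}$ and $\pi|_{\Gamma_i}$;
- the subgroup $W$;
- the $2t$ automorphisms of $W$ induced by $\gamma(x_j)$ and $\delta(x_j)$ for $j\le t$.

Stage $d$ determines the double.

For stage $0$, first choose $W$ with its $2t$ automorphisms. They fix $Z$ pointwise, so Lemma 3.3 applies. Since $L'\le H$, they determine the action of $\gamma(L')$ on $W$. This determines $\Gamma_0=W\rtimes\gamma(L')$ together with $\gamma|_{L'}$ and $\pi|_{\Gamma_0}$. There are at most $p^{2m^2}$ choices for $\delta|_{L'}$. So the number of types of stage $0$ is at most
$$p^{um(u+2t)+O(m^2)}.\tag{5}$$

Stage $t$ is determined by the group $\Gamma_t$ with its $2t$ generators $\gamma(x_j),\delta(x_j)$. Indeed, these determine the three maps, and $W=\Gamma_t'\cap\ker\pi$. By Lemma 3.2, the number of types of stage $t$ is at most
$$(2m+1)p^{8tm^2}.\tag{6}$$

**Step 3: adding one generator.** Fix stage $i-1$, and put $g=\gamma(x_i)$ and $h=\delta(x_i)$. Suppose that the automorphisms $c_g$ and $c_h$ of $\Gamma_{i-1}$ are known. Apply Lemma 3.1 twice, to
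$$\Gamma_{i-1}\trianglelefteq\langle\Gamma_{i-1},g\rangle\trianglelefteq\Gamma_i .$$
The group $\Gamma_i$ is then determined by two indices, two powers and the element $hgh^{-1}$. These give $p^{O(m)}$ choices. The markings extend uniquely, since $\gamma(x_i)=g$, $\delta(x_i)=h$ and $\pi(g)=\pi(h)=x_i$.

It remains to count the pairs $(c_g,c_h)$. Since $L$ is fixed, we already know $c_g$ on $\gamma(L_{i-1})$ and $c_h$ on $\delta(L_{i-1})$:
$$c_g(\gamma(y))=\gamma(x_iyx_i^{-1}),\qquad c_h(\delta(y))=\delta(x_iyx_i^{-1}).$$
If $i\le t$, we also know both automorphisms on $W$. If $i>t$, then $W$ is not needed to generate $\Gamma_{i-1}$. In either case, each automorphism is determined by its values on any one of the sets (4) for $\Gamma_{i-1}$.

*Suppose that $i$ is passive.* Choose $\nu(x_i)\in W$, in at most $p^m$ ways. Since $c_h=c_{\nu(x_i)}c_g$, both automorphisms are now known on $\gamma(L_{i-1})\cup\delta(L_{i-1})$. So both are determined.

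*Suppose that $i$ is active.* By the second and third sets in (4), the pair is determined by the elements
$$[g,\nu(x_j)],\quad[h,\nu(x_j)]\qquad(j<i\text{ active}).$$
These lie in $M\cap\Gamma'=W$. If $M$ is abelian, the two commutators are equal, because $hg^{-1}\in M$. Each $j$ therefore contributes at most $p^{\kappa w}$ choices.

If moreover $i>t$, make the choices with $j\le t$ first. By (4), they determine the actions of $g$ and $h$ on $\Gamma_t$. For $t<j<i$, the action of $\nu(x_j)$ on $\Gamma_t$ is known from stage $i-1$. Hence the actions of $[g,\nu(x_j)]$ and $[h,\nu(x_j)]$ on $\Gamma_t$ are known. Each commutator is thus confined to one coset of $Z$ in $W$. Such a $j$ contributes at most $p^{\kappa(w-u)}$ choices.

**Step 4: the total.** There are $\binom a2$ pairs of active indices, and in $\binom{a'}2$ of them both indices exceed $t$. There are $d\le m$ steps. Start from stage $0$ using (5), or from stage $t$ using (6), whichever is better. The number of doubles has base-$p$ logarithm at most
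$$\min\{8tm^2,\ um(u+2t)\}+\kappa\binom a2w-\kappa\binom{a'}2u+O(m^2).$$
By Lemma 3.4, this is at most $\frac{2\kappa}{27}m^3+O(m^2)$. ∎

## 6. Prime-power orders

### Upper bounds

Let $|G|=p^m$. We claim that
$$e(G)\le p^{\frac4{27}m^3+O(m^2)},\qquad e_{\rm ab}(G)\le p^{\frac2{27}m^3+O(m^2)}.\tag{7}$$
By (1), it suffices to count the $G$-doubles $\Lambda(B)$.

If $m<m_0$, mark the images under $\gamma$ and $\delta$ of $m$ fixed generators of $G$. Lemma 3.2 gives at most $(2m+1)p^{8m^3}=p^{O(m^2)}$ doubles.

If $m\ge m_0$, take $L\le G$ as in Proposition 4.2. We specify the following in turn.

1. The subgroup $L$. There are at most $p^{m^2}$ choices.
2. The $L$-double $\Gamma(L)$. Proposition 5.2 applies, and the kernel is abelian if $B$ is a brace.
3. The abstract group $\Lambda(B)$. By (2) it contains $\Gamma(L)$ with index at most $p^{2J}$. Lemma 3.1 gives $p^{O(m^2)}$ choices.
4. The homomorphisms $\gamma,\delta:G\to\Lambda(B)$. There are at most $p^{4m^2}$ choices.

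This proves (7).

For every $n$ we have
$$s(n)\le f(n)\max_{|G|=n}e(G),\qquad b(n)\le f(n)\max_{|G|=n}e_{\rm ab}(G).\tag{8}$$
So (7) and Proposition 5.1 give the upper bounds of Theorem A for $n=p^m$.

### Lower bounds

We apply Higman's class-two construction to both operations at once. Put $w=\lfloor m/3\rfloor$ and $a=m-w$, so that $a^2w=\frac4{27}m^3+O(m)$. Let $V=\mathbb F_p^a$ and $W=\mathbb F_p^w$. For bilinear maps $\sigma,\tau:V\times V\to W$, define on $V\times W$
$$\begin{aligned}(v,z)+(v',z')&=(v+v',\ z+z'+\sigma(v,v')),\\ (v,z)\circ(v',z')&=(v+v',\ z+z'+\tau(v,v')).\end{aligned}$$
Both are group operations. The map
$$\lambda_{(v,z)}:(v',z')\mapsto\big(v',\ z'+(\tau-\sigma)(v,v')\big)$$
preserves $+$, and this is equivalent to the skew brace law. We obtain a skew brace $B_{\sigma,\tau}$ of order $p^m$. It is a brace when $\sigma$ is symmetric.

Taking $\tau=0$ and varying $\sigma$ gives
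$$e(C_p^m)\ge p^{a^2w},\qquad e_{\rm ab}(C_p^m)\ge p^{a(a+1)w/2}.$$
These are the lower bounds of Theorem B for $n=p^m$.

For Theorem A, fix bases $(v_i)$ of $V$ and $(z_k)$ of $W$. Mark the $m$ elements $y_i=(v_i,0)$ and $(0,z_k)$ of $B_{\sigma,\tau}$. We have
$$\begin{aligned}y_i\circ y_j&=y_i+y_j+\big(0,(\tau-\sigma)(v_i,v_j)\big),\\ y_i+y_j&=y_j+y_i+\big(0,\sigma(v_i,v_j)-\sigma(v_j,v_i)\big).\end{aligned}$$
Restrict to maps $\sigma$ with $\sigma(v_i,v_j)=0$ for $i\le j$. These identities then show that the marked skew brace determines $(\sigma,\tau)$. A skew brace of order $p^m$ has at most $p^{m^2}$ markings. Letting both maps vary, or taking $\sigma=0$, we get
$$s(p^m)\ge p^{\left(a^2+\binom a2\right)w-m^2}=p^{\frac29m^3+O(m^2)},\qquad b(p^m)\ge p^{a^2w-m^2}=p^{\frac4{27}m^3+O(m^2)}.$$
This proves Theorems A and B for prime powers.

**Remark.** The error term in (7) cannot be replaced by $o(m^2)$. Take $\tau=0$ and let $W$ range over the $w$-dimensional subspaces of $C_p^m$, of which there are at least $p^{aw}$. For at least a quarter of the maps $\sigma$, the values of $\sigma$ span $W$, and then $+$ determines $W$. Hence
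$$e(C_p^m)\ge\tfrac14\,p^{a^2w+aw}=p^{\frac4{27}m^3+\frac29m^2+O(m)}.$$
The same argument with symmetric $\sigma$ applies to $e_{\rm ab}$.

## 7. Arbitrary orders

We quote two results.

- **Pyber [Py].** The number of groups of order $n$ with prescribed isomorphism types of Sylow subgroups is at most $n^{75\mu+16}$.
- **Guralnick [Gu], Lucchini [Lu].** If every Sylow subgroup of a finite group can be generated by $d$ elements, then the group can be generated by $d+1$ elements. In particular, a group of order $n$ can be generated by $\mu+1$ elements.

We also need Truman's Sylow theorem [Tr]. We recall its proof.

**Lemma 7.1.** *A skew brace $B$ of order $n$ has a sub-skew brace $B_p$ of order $p^{m_p}$ for every prime $p$.*

*Proof.* Let $Q$ be a Sylow $p$-subgroup of $(B,\circ)$. It acts through $\lambda$ on the set of Sylow $p$-subgroups of $(B,+)$. This set has size prime to $p$, so $Q$ fixes some member $A$.

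Since $x\circ(y+A)=x\circ y+\lambda_x(A)$, the group $Q$ permutes the cosets $y+A$. Their number is prime to $p$, so $Q$ fixes one of them, say $y+A$. Let $\bar y$ be the inverse of $y$ under $\circ$. Then
$$\bar y\circ Q\circ y\subseteq\bar y\circ(y+A)=\lambda_{\bar y}(A).$$
The two sides have the same size, so they are equal. This set is a subgroup for both operations. ∎

**Proof of Theorems A and B.** Fix a group $G$ of order $n$, with Sylow subgroups $G_p$. Let $B$ be a skew brace with multiplicative group $G$.

The multiplicative group of $B_p$ is isomorphic to $G_p$. So there are at most $e(G_p)$ possible isomorphism types of $B_p$. The group $\Lambda(B_p)$ is a Sylow $p$-subgroup of $\Lambda(B)$. Once the types of all the $B_p$ are fixed, Pyber's theorem for the order $n^2$ leaves at most $n^{300\mu+32}$ possibilities for the abstract group $\Lambda(B)$. Since $G$ can be generated by $\mu+1$ elements, there are at most $n^{4(\mu+1)}$ choices of $(\gamma,\delta)$. By (1),
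$$e(G)\le n^{304\mu+36}\prod_{p\mid n}e(G_p).$$
The same argument applies to $e_{\rm ab}$.

Now $\sum_pm_p^2\log p\le\mu\log n$, so (7) gives the upper bounds of Theorem B. Pyber's theorem and Proposition 5.1 give
$$\log f(n)\le\tfrac2{27}T(n)+O(\mu\log n).$$
With (8), this gives the upper bounds of Theorem A.

For the lower bounds, take direct products of skew braces of orders $p^{m_p}$. Each factor is recovered as the unique Sylow $p$-subgroup of the additive group. Hence
$$s(n)\ge\prod_ps(p^{m_p}),\qquad e\Big(\prod_pC_p^{m_p}\Big)\ge\prod_pe(C_p^{m_p}),$$
and likewise for $b$ and $e_{\rm ab}$. The bounds of Section 6 complete the proof. ∎

**Proof of Corollary C.** (1) Let $n=2^jq\le x$ with $q$ odd, and put $y=\log_2q$. Since $(\log_2p)^2\ge2$ for odd $p$,
$$\frac{T(n)}{\log2}\le(k-y)^3+\frac{y^3}2\le k^3-\frac{k^2y}2 .$$
Theorem A therefore gives $\log_2s(n)\le\frac29k^3-\frac19k^2y+O(k^2)$. There are at most $2^k$ values of $n$. The single order $2^{\lfloor k\rfloor}$ already contributes $2^{\frac29k^3+O(k^2)}$ skew braces. This proves the cumulative estimate. It also shows that the orders with $y$ above a sufficiently large absolute constant contribute a proportion at most $2^{-k^2}$. The proof for braces is the same.

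(2) Regular subgroups of $\mathrm{AGL}_m(p)$ correspond bijectively to the operations $\circ$ that make $(\mathbb F_p^m,+,\circ)$ a brace [GV]. There are at most $|\mathrm{GL}_m(p)|\,b(p^m)$ such operations. The braces $B_{0,\tau}$ supply $p^{a^2w}$ of them. ∎
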